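\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfv}{\boldsymbol{v}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defi}{Definition}

\title[$q$-Quasiadditive functions along polynomial values and primes]{On the Distribution of $q$-Quasiadditive Functions along Polynomial Values and Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$q$-quasiadditive function, central limit theorem, Berry--Esseen bound, digits of primes, digits of polynomial values}

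\begin{document}

\begin{abstract}
In this paper, we study an arbitrary real-valued $q$-quasiadditive function $f$ on the values of a polynomial of degree $d$, at integer or prime arguments up to $x$. We prove that its distribution agrees with that of $f$ on random digit strings, uniformly in $f$, up to an error $O((\log x)^{-1/2})$ if $d=1$ and $O((\log x)^{-1/d+\eps})$ if $d\ge2$. These exponents are best possible. As a consequence, we replace the growth hypothesis in the central limit theorem of Kropf and Wagner by a necessary and sufficient condition, and we determine all other limit laws. Under a moment condition, we also obtain the optimal speed of convergence $(\log x)^{-1/2}$ for every base and every polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-ary sum of digits of a random integer is asymptotically normally distributed, and many refinements of this fact are known (see the survey \cite{CHZ}). Kropf and Wagner \cite{KW} extended it to the following class, which contains all strongly $q$-additive functions.

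\begin{defi}
Fix integers $q\ge2$ and $r\ge1$. A real-valued function $f$ on the nonnegative integers is \emph{$q$-quasiadditive} with parameter $r$ if
\[f(q^{l+r}a+b)=f(a)+f(b)\]
for all nonnegative integers $a,b,l$ with $b<q^l$.
\end{defi}

Their main theorem states that if $f\not\equiv0$ and $f(n)=O(\log n)$, then $f$ satisfies a central limit theorem on $\{0,\dots,x-1\}$ as $x\to\infty$. It was applied by Drmota and Krattenthaler \cite{DK} to joint distributions of sums of digits, and Konieczny \cite{Kon} proved M\"obius orthogonality for a related multiplicative class.

On polynomial values $P(n)$ and $P(p)$, with $p$ prime, central limit theorems are due to Bassily and K\'atai, for $q$-additive functions \cite{BK1} and for functions built from a fixed number of consecutive digits \cite{BK2}. For the sum of digits of primes, Drmota, Mauduit and Rivat \cite{DMR} proved a local limit theorem, with an error term that is smaller than the peak by a factor $(\log x)^{-1/2+\eps}$. For general $P$ and $q$, we are not aware of a speed of convergence of optimal order, even for the sum of digits.

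Here we treat all $q$-quasiadditive functions, without any growth condition, on all these sequences. Let $\B$ be the set of words over $\{0,\dots,q-1\}$ that begin and end with a nonzero digit and do not contain $0^r$, and let $\ell(b)$ be the length of $b$. The \emph{blocks} of a word or of an integer are its maximal factors that belong to $\B$. By \cite[Section~3]{KW}, $f(n)$ is the sum of $f(b)$ over the blocks $b$ of $n$. Conversely, the values on $\B$ can be prescribed freely. We associate with $f$ a random variable $X$ that equals $f(b)$ with probability $q^{-\ell(b)-r}$ for each $b\in\B$, and $0$ with the remaining probability $1/q$.

Throughout, $P$ is a polynomial of degree $d\ge1$ with integer coefficients and $P(n)\ge0$ for $n\ge1$. Moreover, $x$ is a large integer and $k=d\log_qx+O(1)$ is the number of digits of $P(x)$. We set $Y=P(n)$, where $n$ is chosen uniformly either among the positive integers up to $x$ or among the primes up to $x$. Finally, $N_l$ is uniform on $\{0,\dots,q^l-1\}$, and
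\[\Delta(S,S')=\sup_y|\Prob(S\le y)-\Prob(S'\le y)|.\]
We prove the following for $f\not\equiv0$.
\begin{itemize}
\item We have $\Delta(f(Y),f(N_k))\ll k^{-1/2}$ if $d=1$, and $\Delta(f(Y),f(N_k))\ll k^{-1/d+\eps}$ if $d\ge2$, with constants that do not depend on $f$ (Theorem~\ref{thm:main}).
\item Suitably normalised, $f(Y)$ converges to a given nondegenerate law if and only if $X$ is in the domain of attraction of that law. A central limit theorem on the scale $\sqrt{\log x}$ holds if and only if $\sum_{b\in\B}q^{-\ell(b)}f(b)^2<\infty$ (Theorem~\ref{thm:limit}).
\item If $\E|X|^s<\infty$ for some $s$ with $s\ge3$ and $s>d$, then the speed of convergence is $O((\log x)^{-1/2})$ (Theorem~\ref{thm:be}). This includes all functions considered in the central limit theorem of \cite{KW}.
\item Neither the exponent $1/d$ nor the threshold $d$ for the moments can be improved (Proposition~\ref{prop:sharp}).
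\end{itemize}

The proofs use several known ideas. For uniform digits we combine the generating function of \cite{KW} with classical renewal arguments; compare \cite{Chung} and Bolthausen's Berry--Esseen theorem for Markov chains \cite{Bol}. Our use of the circle method follows Maynard \cite{May} (see also Bourgain \cite{Bou}). Maynard needs a large base, and we create one artificially by grouping about $\log k$ digits. Within each group we truncate an inclusion--exclusion expansion, as in the Brun--Hooley sieve \cite{FH}. Estimates that are uniform over all threshold functions are in the spirit of \cite{DGJSV,GKM}.

The next section gives examples, and Section~\ref{sec:elem} deals with uniform digits. In Section~\ref{sec:poly}, we compare $f(Y)$ with $f(N_k)$. The limit theorems are derived in Section~\ref{sec:limit}.

\section{Examples of $q$-quasiadditive functions}\label{sec:ex}

\subsection*{Functions of logarithmic growth}
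The sum of digits $s_q$, the Hamming weight of the nonadjacent form and the logarithm of the number of optimal $\{0,1,-1\}$-representations are quasiadditive and $O(\log n)$, see \cite{KW}. For such functions $f(b)=O(\ell(b))$, so all moments of $X$ are finite by \eqref{eq:lambda} below. The last example also shows how our results apply to positive $q$-quasimultiplicative functions: one takes the logarithm.

\subsection*{Functions of the run lengths}
For $q=2$ and $r=1$, the blocks are the runs of ones. Any real sequence $c_1,c_2,\dots$ defines a quasiadditive function by $f(2^i-1)=c_i$, and $X$ takes the value $c_i$ with probability $2^{-i-1}$. Logarithmic growth means that $c_i=O(i)$, which already excludes $c_i=\log i!$. We will see that $c_i=\log i!$, $c_i=2^{i/2}$ and $c_i=2^i$ lead to three different kinds of behaviour.

\section{Elementary properties}\label{sec:elem}

We identify an integer below $q^l$ with a word of length $l$, so that $f(u0^rv)=f(u)+f(v)$ for all words $u,v$. For a function on words of a given length, $\|\cdot\|_s$ is the $L^s$-norm with respect to the uniform distribution. Implied constants may depend on $q$, $r$, $P$ and fixed parameters such as $s$ and $\eps$. They depend on $f$ only where we say so.

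A random word of length $l$ avoids $0^r$ with probability at most $(1-q^{-r})^{\lfloor l/r\rfloor}$. We fix $\lambda>1$ such that this is $O(\lambda^{-3l})$. In particular,
\begin{equation}\label{eq:lambda}
\sum_{b\in\B}q^{-\ell(b)}\lambda^{2\ell(b)}<\infty.
\end{equation}

Call the words $0$ and $b0^r$ ($b\in\B$) \emph{cycles}. An infinite sequence of independent uniform digits, read from left to right, splits into independent and identically distributed cycles. The value of $f$ on a cycle is our variable $X$, and we write $L$ for the length of the cycle. A cycle ends at the $l$-th digit, $l\ge r$, exactly when the last $r$ digits read are zeros. So $\E L=q^r$ by the renewal theorem. Set
\[\chi(z,t)=\E(z^Le^{\I tX}),\qquad \psi(t)=\E(1-\cos tX).\]
Splitting a finite word into cycles and a remainder gives the generating function of \cite[Section~5]{KW}:
\begin{equation}\label{eq:gf}
\sum_{l\ge0}z^l\,\E e^{\I tf(N_l)}=\frac{\chi^*(z,t)}{1-\chi(z,t)},\qquad \chi^*(z,t)=1+\sum_{j=0}^{r-1}\sum_{b\in\B}(z/q)^{\ell(b)+j}e^{\I tf(b)}.
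\end{equation}

\begin{lemma}\label{lem:cf}
There are constants $c>0$ and $R>1$ such that
\begin{equation}\label{eq:decay}
\E e^{\I tf(N_l)}\ll e^{-cl\psi(t)}
\end{equation}
for all real $t$. If $\psi=\psi(t)\le c$, then $\chi(z,t)=1$ has a unique solution $\zeta$ with $|z|<R$. It satisfies $\zeta=1+O(\sqrt\psi)$ and
\begin{equation}\label{eq:pole}
\E e^{\I tf(N_l)}=\big(1+O(\sqrt\psi)\big)\zeta^{-l}+O(\sqrt\psi\,R^{-l}).
\end{equation}
\end{lemma}

\begin{proof}
Since $\E|e^{\I tX}-1|^2=2\psi$, the Cauchy--Schwarz inequality and \eqref{eq:lambda} show that $\chi$ and $\chi^*$ differ from their values at $t=0$ by $O(\sqrt\psi)$ on $|z|\le\lambda$. As $L=1$ has positive probability, we can fix $R\in(1,\lambda)$ such that the simple zero $z=1$ is the only zero of $1-\chi(z,0)$ in $|z|\le R$. Rouch\'e's theorem now yields $\zeta$. Move the contour in Cauchy's formula for the coefficients of \eqref{eq:gf} to $|z|=R$. For $t=0$ the function is $1/(1-z)$, so the residue contributes $1$ and the remaining integral is $0$. Comparison with this case gives \eqref{eq:pole}.

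Next let $z=e^{\I\vartheta}$ with $|\vartheta|\le\pi$. The cycle $0$ shows that
\[\operatorname{Re}(1-\chi)=\E\big(1-\cos(L\vartheta+tX)\big)\gg\vartheta^2.\]
Therefore $\psi\le2\operatorname{Re}(1-\chi)+\vartheta^2\,\E L^2\ll|1-\chi|$. Since $\partial\chi/\partial z$ is bounded, there is a constant $c'>0$ with $|1-\chi|\gg\psi$ for $1\le|z|\le1+c'\psi$. There are no zeros in $|z|<1$. For small $\psi$ we get $|\zeta|\ge1+c'\psi$, and \eqref{eq:decay} follows from \eqref{eq:pole}. For the remaining values of $\psi$, use Cauchy's estimate on $|z|=1+c'\psi$.
\end{proof}

The concentration function $Q(S;T)=\sup_y\Prob(y\le S\le y+T)$ is increasing and subadditive in $T$. We need two standard inequalities, see \cite[Chapter~1]{Pet} and \cite[Lemma~1.47]{Ell}. For all $T>0$,
\begin{align}
Q(S;T)&\ll T\int_{|t|\le1/T}|\E e^{\I tS}|\,dt,\label{eq:ess1}\\
\Delta(S,S')&\ll Q(S';T)+\int_{|t|\le1/T}|\E e^{\I tS}-\E e^{\I tS'}|\,\frac{dt}{|t|}.\label{eq:ess2}
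\end{align}
Let $S_l=X_1+\dots+X_l$ be a sum of independent copies of $X$, and put $\overline F(T)=\Prob(|X|\ge T)$.

\begin{lemma}\label{lem:conc}
Let $S=f(N_l)$ or $S=S_l$, and let $T>0$. Then $Q(S;T)\ll(l\overline F(T))^{-1/2}$. If $\E X^2=\infty$, then $\sqrt l\,Q(S;T)\to0$ as $l\to\infty$ for fixed $f$ and $T$.
\end{lemma}

\begin{proof}
Since $\Prob(X=0)\ge1/q$, we have $1-|\E e^{\I tX}|^2\ge\psi(t)/q$. So \eqref{eq:decay} holds for $S_l$ too. With $\Lambda=cl\overline F(T)$, Jensen's inequality gives
\[e^{-cl\psi(t)}\le\E\big(e^{-\Lambda(1-\cos tX)}\bigm||X|\ge T\big).\]
Moreover, $T\int_{|t|\le1/T}e^{-\Lambda(1-\cos ta)}\,dt\ll\Lambda^{-1/2}$ whenever $|a|\ge T$. The first claim now follows from \eqref{eq:ess1}.

If $\E X^2=\infty$, then $\psi(t)/t^2\to\infty$ as $t\to0$ by Fatou's lemma. After increasing $T$, we may assume that $\psi(t)\ge t^2$ for $|t|\le1/T$. Substitute $t=y/\sqrt l$ in \eqref{eq:ess1} and use dominated convergence.
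\end{proof}

To measure the effect of a single block, set $\omega(0)=0$ and
\[\omega(a)=\sup_{l\ge k/2}Q(f(N_l);|a|)\quad(a\ne0),\qquad \Omega_s=\big(\E\,\omega(X)^s\big)^{1/s}.\]
For $l\ge k/2$, adding $a$ to $f(N_l)$ changes the distribution function by at most $\omega(a)$.

\begin{cor}\label{cor:omega}
We have $\Omega_s\ll k^{-1/2}$ for $1\le s<2$ and $\Omega_s\ll k^{-1/s}$ for $s>2$. If $\E|X|^s<\infty$, then $\Omega_s\ll_fk^{-1/2}$.
\end{cor}

\begin{proof}
For every $y\in[0,1]$,
\begin{equation}\label{eq:quantile}
\Prob\big(\overline F(|X|)\le y\big)\le y.
\end{equation}
Hence Lemma~\ref{lem:conc} gives $\Omega_s^s\ll\int_0^1\min(1,(ky)^{-s/2})\,dy$, which proves the first two bounds. If $f\not\equiv0$, fix $T>0$ with $\overline F(T)>0$. By subadditivity, $\omega(a)\ll_f(1+|a|/T)k^{-1/2}$, and the last bound follows.
\end{proof}

We will repeatedly use the following decomposition. Let $v$ and $v'$ be the first and the last $j$ digits of a word of length $k$, where $j\le k/8$. Suppose that the other digits are uniform and independent of $v,v'$. Read these other digits inwards from both sides, stopping on each side as soon as $0^r$ has been read. Except with probability $O(\lambda^{-k/4})$, this takes at most $k/8$ steps on each side. The word then has the form $vaua'v'$, where $a$ and $a'$ are the parts just read, and
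\begin{equation}\label{eq:peel}
f(vaua'v')=f(va)+f(u)+f(a'v').
\end{equation}
Given $v,a,a',v'$, the word $u$ is uniform and has length at least $k/2$.

Let $\F_j$ be the $\sigma$-algebra generated by the first $j$ and the last $j$ digits of $N_k$.

\begin{lemma}\label{lem:infl}
Let $g$ be the indicator of the event $f(N_k)\le y$. For $s\ge1$ and $1\le j\le k/8$, uniformly in $y$,
\[\|\E(g\mid\F_j)-\E g\|_s\ll j\,\Omega_s+k^{-1}.\]
\end{lemma}

\begin{proof}
Replace the outer parts $v,v'$ of $N_k$ by independent copies $\tilde v,\tilde v'$. Call the resulting word $\tilde N$ and its indicator $\tilde g$. Then $\E(g\mid\F_j)-\E g=\E(g-\tilde g\mid\F_j)$. The exceptional event in \eqref{eq:peel} contributes $O(k^{-1})$ to the norm. Outside this event, condition on everything except $u$. The conditional expectation of $g-\tilde g$ is then bounded in modulus by the sum of $\omega(f(b))$ over the blocks $b$ of $va$, $a'v'$, $\tilde va$ and $a'\tilde v'$.

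By the stopping rule, each of these is a block of $N_k$ or $\tilde N$ that begins in the first $j+r$ positions or ends in the last $j+r$ positions. A given block $b$ occurs at a given position with probability at most $q^{-\ell(b)}$. So each position contributes a variable whose $s$-th moment is at most $q^r\Omega_s^s$. The inequalities of Jensen and Minkowski complete the proof.
\end{proof}

\section{Polynomial values and primes}\label{sec:poly}

In the case of primes, we choose $p\le x$ with probability proportional to $\log p$ throughout this section. Since $\sum_{p\le x}\log(x/p)\ll x/\log x$, this changes the law of $Y$ by $O(1/k)$ in total variation, which does not affect Theorem~\ref{thm:main}.

Let $C$ be a large constant and $m=\lceil C\log k\rceil$. Implied constants may depend on $C$. We regard $Y$ as a word of length $k$. Let $Z$ be obtained from $Y$ by keeping the first $m$ and the last $m$ digits and replacing all others by independent uniform digits. We will compare $f(Y)$ with $f(Z)$, and $f(Z)$ with $f(N_k)$.

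\subsection{How are the outer digits distributed?}

Let $w(n)=q^k\,\Prob(Z=n)$ and $w_j=\E(w(N_k)\mid\F_j)$, so that $w_0=1$ and $w_m=w$.

\begin{lemma}\label{lem:outer}
Let $s>d$ and $1/s+1/s'=1$. There is a constant $\rho<1$ such that $\|w\|_{s'}\ll1$ and $\|w-w_j\|_{s'}\ll\rho^j+k^{-1}$ for $0\le j\le m$.
\end{lemma}

\begin{proof}
Put $\vartheta=P(x)/q^k\in[1/q,1)$. Let $W_\infty(y)=\vartheta^{-1/d}y^{1/d-1}/d$ on $(0,\vartheta)$, and $W_\infty=0$ on $[\vartheta,1)$. This is the density of $\vartheta U^d$ for a uniform variable $U$ on $[0,1]$. For each prime $p\mid q$, let $\xi$ be uniform on the $p$-adic integers $\Z_p$, or on $\Z_p^\times$ in the case of primes. We show below that $P(\xi)$ has a density $W_p$. Let $W=W_\infty\prod_{p\mid q}W_p$, a density on $[0,1)\times\prod_{p\mid q}\Z_p$. A \emph{cell of level $j$} in this space is given by $j$ leading digits and a residue class modulo $q^j$.

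Since $(P(n)/P(x))^{1/d}=n/x+O(1/x)$, fixing the first $m$ digits of $P(n)$ confines $n$ to the interval predicted by $W_\infty$, up to $O(1)$ elements. The last $m$ digits depend only on $n$ modulo $q^m$, and $q^m=(\log x)^{O(1)}$. We count integers in progressions, or apply the Siegel--Walfisz theorem \cite[Chapter~22]{Dav}. This shows that the probability of each pattern of outer digits is the integral of $W$ over the corresponding cell of level $m$, up to $O(k^{-A})$ for any fixed $A$. Thus $w$ equals the average of $W$ over that cell up to $O(1/k)$.

It now suffices to prove two facts about each factor of $W$. First, it is bounded in $L^\tau$ for every $\tau\ge1$ with $(\tau-1)(d-1)<1$. Second, its $L^1$-distance from some function that is constant on cells of level $j$ decreases exponentially in $j$. Indeed, both facts pass to the product, and interpolation between $L^1$ and $L^\tau$ for some $\tau>s'$ gives the lemma.

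For $W_\infty$ the first fact is clear. As $W_\infty$ is decreasing, replacing it by its infimum on each cell loses mass at most $\int_0^{q^{-j}}W_\infty\ll q^{-j/d}$.

For $W_p$, suppose that $|P'(\xi_0)|_p=p^{-i}$. By Hensel's lemma, $P$ maps $\xi_0+p^{i+1}\Z_p$ bijectively onto $P(\xi_0)+p^{2i+1}\Z_p$, multiplying the measure by $p^{-i}$, and $|P'|_p$ is constant on the former ball. These balls partition the set where $P'\ne0$. Hence $W_p$ exists and
\[W_p(y)\ll\sum_{P(\xi)=y}|P'(\xi)|_p^{-1},\]
a sum of at most $d$ terms. It follows that $\int W_p^\tau\ll\int|P'(\xi)|_p^{1-\tau}\,d\xi$. Factorising $P'$ over an algebraic closure shows that the set where $|P'|_p\le p^{-i}$ has measure $O(p^{-i/(d-1)})$; for $d=1$ it is empty when $i$ is large. So the integral converges. Discarding the balls with $2i+1>j$ removes an exponentially small mass and leaves a function of $y$ modulo $p^j$.
\end{proof}

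\subsection{Which functions do not distinguish $Y$ from $Z$?}

Write $e(\alpha)=e^{2\pi\I\alpha}$, and let $\|\alpha\|$ be the distance from $\alpha$ to the nearest integer. We use Weyl's inequality in the following form. There are constants $K,c>0$, depending on $P$, such that
\begin{equation}\label{eq:weyl}
\E e(\alpha Y)\ll1/U
\end{equation}
whenever $\log x\le U\le x^c$ and $|\alpha-a/\nu|<\nu^{-2}$ for coprime integers $a,\nu$ with $U^K\le\nu\le P(x)/U^K$. For integer arguments this is contained in \cite[Lemma~3]{CLR}. For primes it is \cite[Lemma~12]{Rice}, which extends an estimate of Li and Pan \cite{LP}. The linear case is classical, see \cite[Chapter~25]{Dav}.

Let $H(\alpha)$ be the least $D\ge1$ such that $|\alpha-a/\nu|\le Dq^{-k}$ for some fraction $a/\nu$ with $1\le\nu\le D$.

\begin{lemma}\label{lem:weyl}
There is a constant $\theta\in(0,1]$ such that $\E e(\alpha Y)\ll kH(\alpha)^{-\theta}$.
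\end{lemma}

\begin{proof}
Let $1\le D<H(\alpha)$. Dirichlet's theorem gives a reduced fraction with $\nu\le q^k/D$ and $|\alpha-a/\nu|<D/(\nu q^k)$. Necessarily $\nu>D$, and in particular $D^2<q^k\ll x^d$. Thus $U=\min((D/q)^{1/K},x^c)$ satisfies $U\gg D^\theta$ for a suitable $\theta$. If $U\ge\log x$, apply \eqref{eq:weyl}. Otherwise $kD^{-\theta}\gg1$ and the bound is trivial.
\end{proof}

For a function $\phi$ on words of length $l$, define
\[\hat\phi(\beta)=q^{-l}\sum_{0\le u<q^l}\phi(u)e(-\beta u),\qquad \|\phi\|_*=\sum_{0\le a<q^l}\ \max_{a\le q^l\beta\le a+1}|\hat\phi(\beta)|.\]
Suppose that $\phi(u_0+q^lu_1)=\phi_0(u_0)\phi_1(u_1)$ for $u_0<q^l$. Then $\hat\phi(\beta)=\hat\phi_0(\beta)\hat\phi_1(q^l\beta)$, and hence
\begin{equation}\label{eq:submult}
\|\phi\|_*\le\|\phi_0\|_*\|\phi_1\|_*.
\end{equation}
The indicator of a single word has $\|\cdot\|_*=1$. The constant $1$ has $\|1\|_*\le3+l\log q$, because $|\hat1(\beta)|\le\min(1,(2q^l\|\beta\|)^{-1})$.

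We also need a pointwise bound. Put $\delta_0=1-\cos(\pi/(3q))$ and $c_0=q^{-2r-1}\delta_0/2$. Consider $g=e^{\I tf}$ on words of length $l$, where $|g(1)-1|\le\delta_0$. Then
\begin{equation}\label{eq:pair}
|\hat g(\beta)|\le1-2c_0\quad\text{if }\|q^j\beta\|\ge\frac1{3q}\text{ for some }j\text{ with }r\le j<l-r.
\end{equation}
To see this, pair each word that has $0^r00^r$ centred at the digit of weight $q^j$ with the word that has $0^r10^r$ there. There are $q^{l-2r-1}$ pairs. Each contributes a term of modulus $|1+g(1)e(-q^j\beta)|\le2\cos(\pi/(3q))+\delta_0=2-\delta_0$ to the sum.

Now choose $0=k_0<k_1<\dots<k_M=k$ with $m\le k_{i+1}-k_i\le2m$ and $k_1=k-k_{M-1}=m$. The $i$-th \emph{window} consists of the digits of weights $q^{k_i},\dots,q^{k_{i+1}-1}$. Set $\eta=\theta\log2/(50\log q)$.

\begin{defi}
A function $\phi$ on a window is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\|\phi\|_1\le1+1/k$,
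\item[(A2)] $\|\phi\|_*\le q^{\eta m}$,
\item[(A3)] $|\hat\phi(\beta)|\le1-c_0$ whenever $\|q^j\beta\|\ge1/(3q)$ for some integer $j\in[m/3,2m/3]$.
\end{itemize}
\end{defi}

For large $k$, constants of modulus at most $1+1/k$ are admissible, by \eqref{eq:pair} with $g=1$. The next proof adapts the estimates of \cite{May}.

\begin{lemma}\label{lem:product}
If $G=G_0G_1\cdots G_{M-1}$, where $G_i$ is an admissible function of the $i$-th window, then
\[\E G(Y)-\E G(Z)\ll kq^{-\eta m}.\]
\end{lemma}

\begin{proof}
Let $G'$ be obtained from $G$ by replacing $G_i$ by its mean $\hat G_i(0)$ for $1\le i\le M-2$. The factors of $G'$ are admissible, and $\E G(Z)=\E G'(Y)$. So we have to bound
\begin{equation}\label{eq:inv}
\sum_{\alpha\in q^{-k}\Z/\Z}\big(\hat G(\alpha)-\hat G'(\alpha)\big)\,\E e(\alpha Y),\qquad\text{where }\hat G(\alpha)=\prod_i\hat G_i(q^{k_i}\alpha).
\end{equation}
We first show that, for $D\ge1$,
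\begin{equation}\label{eq:hybrid}
\sum_{H(\alpha)\le D}|\hat G(\alpha)|\ll(D^3q^{4m})^\eta.
\end{equation}
If $q^k\le D^3q^{4m}$, this follows from $\|G\|_*\le q^{\eta k}$. Otherwise let $K_1$ be the least $k_i$ with $q^{k_i}\ge D^2$, and let $K_2$ be the largest $k_i$ with $q^{k-k_i}\ge D$. Then $K_1<K_2$ and $q^{K_1+k-K_2}\le D^3q^{4m}$. Let $G_{\rm low}$ and $G_{\rm high}$ be the products of the factors below $K_1$ and from $K_2$ on. By (A1),
\[|\hat G(\alpha)|\ll|\hat G_{\rm low}(\alpha)|\,|\hat G_{\rm high}(q^{K_2}\alpha)|.\]
Among the $\alpha\in[0,1)$ with $H(\alpha)\le D$, the pair $(\lfloor q^{K_1}\alpha\rfloor,\ q^{K_2}\alpha\bmod1)$ takes each value $O(1)$ times. Indeed, the first entry locates the fraction $a/\nu$ up to $O(D^{-2})$, which leaves $O(1)$ fractions. Given the fraction, $\alpha$ lies in an interval of length $2Dq^{-k}\le2q^{-K_2}$, in which the second entry leaves $O(1)$ points. So the sum in \eqref{eq:hybrid} is $O(\|G_{\rm low}\|_*\|G_{\rm high}\|_*)$, and \eqref{eq:submult} and (A2) prove \eqref{eq:hybrid}. The same bound holds for $G'$.

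Put $D_0=2^{m/5}$, so that $D_0^{-\theta}=q^{-10\eta m}$. By Lemma~\ref{lem:weyl}, \eqref{eq:hybrid} and dyadic summation, the terms of \eqref{eq:inv} with $H(\alpha)>D_0$ contribute
\[\ll kD_0^{3\eta-\theta}q^{4\eta m}\le kq^{-\eta m}.\]
There remain $O(D_0^3)$ terms. For these, $\alpha=a/\nu+\beta$ with $\gcd(a,\nu)=1$, $\nu\le D_0$ and $|\beta|\le D_0q^{-k}$. We distinguish two cases.

Suppose that all prime factors of $\nu$ divide $q$. Then $\nu\mid q^m$, since $\nu\le2^m$. For $1\le i\le M-2$ and every value $u$ of the $i$-th window, we get $e(q^{k_i}\alpha u)=1+O(D_0q^{-m})$. Hence $\hat G_i(q^{k_i}\alpha)=\hat G_i(0)+O(D_0q^{-m})$, and likewise for $G_i'$. By (A1), $\hat G(\alpha)-\hat G'(\alpha)\ll kD_0q^{-m}$.

Otherwise $\|q^ja/\nu\|\ge1/\nu$ for all $j\ge0$. As long as this quantity is below $1/(2q)$, it is multiplied by $q$ when $j$ increases by one. So it is at least $1/(2q)$ for some $j$ in any range of $\lceil m/5\rceil+1$ consecutive integers. Also, $|q^j\beta|\le D_0q^{-m}$ for $j\le k-m$. Therefore (A3) applies to $\hat G_i(q^{k_i}\alpha)$ and $\hat G'_i(q^{k_i}\alpha)$ for all $i\le M-2$. Both $\hat G(\alpha)$ and $\hat G'(\alpha)$ are thus $O((1-c_0)^{k/(2m)})=O(q^{-m})$.

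In total, the remaining terms contribute $O(kD_0^4q^{-m})=O(kq^{-m/5})$, which suffices.
\end{proof}

The function $e^{\I tf}$ need not be a product of admissible functions. If it is close to $1$ on short blocks and equal to $1$ on very long ones, however, it can be approximated by an average of such products.

\begin{prop}\label{prop:cf}
There are positive constants $c,\kappa,\delta$, depending only on $q$, $r$ and $P$, such that the following statements hold for every sufficiently large $C$.
\begin{itemize}
\item[(a)] The probability that $Y$ has a block of length greater than $4m$ is $O(e^{-cm})$.
\item[(b)] If $f(b)=0$ for all blocks with $\ell(b)>\kappa m$, and $|tf(b)|\le\delta$ for all blocks with $\ell(b)\le1/\delta$, then
\[\E e^{\I tf(Y)}-\E e^{\I tf(Z)}\ll e^{-cm}.\]
\end{itemize}
\end{prop}

\begin{proof}
We will choose $\kappa\le1/4$ first and then $\delta\le\delta_0$. Put $g=e^{\I tf}$, $z_b=g(b)-1$, $h=\lfloor\kappa m\rfloor$ and $s=d+1$.

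\emph{Truncation.} Consider words $u$ of a fixed length at most $2m$. For a set $I$ of blocks of $u$, each taken with its position, write $z_I=\prod_{b\in I}z_b$ and $\ell(I)=\sum_{b\in I}\ell(b)$. Then $g(u)=\sum_Iz_I$. Define
\[\Gamma(u)=\sum_{\ell(I)\le h}z_I,\qquad E(u)=\sum_{h<\ell(I)\le2h}|z_I|.\]
Order the blocks from left to right, and group the sets with $\ell(I)>h$ by their shortest initial segment $I'$ with $\ell(I')>h$. The sum over a group is $z_{I'}$ times the product of $g(b)$ over all later blocks of $u$, so it has modulus $|z_{I'}|$. This vanishes unless $\ell(I')\le2h$, because $z_b=0$ for $\ell(b)>h$. Thus
\begin{equation}\label{eq:bonf}
|g-\Gamma|\le E.
\end{equation}

\emph{Fourier norms.} Fix a set $I$ of positioned blocks with $\ell(I)\le2h$ that occurs in some word. The words in which it occurs are described by prescribing at most $J=(4r+2)h$ digits, namely the blocks and the adjacent zeros. The free digits form at most $J+1$ intervals. By \eqref{eq:submult} and the inequality of arithmetic and geometric means, the indicator of these words satisfies
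\[\|\cdot\|_*\le\Big(3+\frac{2m\log q}{J+1}\Big)^{J+1}.\]
The set $I$ is determined by the word that has these blocks and zeros elsewhere. So there are at most $q^{2h}\sum_{j\le2h}\binom{2m}{j}$ such sets, and $|z_I|\le2^{2h}$ for each of them. Hence $\|\Gamma\|_*$ and $\|1+E\|_*$ are at most $\exp(O(m\kappa\log(1/\kappa)))$ for large $m$. We fix $\kappa$ so small that
\begin{equation}\label{eq:norms}
\|\Gamma\|_*,\ \|1+E\|_*,\ \|1\|_*\le q^{\eta m-2h}.
\end{equation}

\emph{Size of the error.} With products over the blocks of $u$ and $y_b=s3^s|z_b|\lambda^{\ell(b)}$, we have
\[E(u)^s\le\lambda^{-h}\prod_b\big(1+|z_b|\lambda^{\ell(b)/s}\big)^s\le\lambda^{-h}\prod_b(1+y_b).\]
Expand the last product. A set $I$ occurs in a uniform word with probability at most $q^{-\ell(I)}$, so
\[\|E\|_s^s\le\lambda^{-h}\exp\Big(2m\sum_{b\in\B}y_bq^{-\ell(b)}\Big).\]
By \eqref{eq:lambda} and the hypothesis on short blocks, the sum tends to $0$ with $\delta$, uniformly in $f$ and $t$. We fix $\delta$ such that it is at most $(\kappa\log\lambda)/4$. Then
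\begin{equation}\label{eq:err}
\|E\|_s\ll\lambda^{-\kappa m/(2s)}.
\end{equation}
In particular, $\|E\|_1\le\|E\|_s\le1/k$ if $C$ is large.

\emph{Separating the windows.} Call a word of length $k$ \emph{separated} if, in every window, both the first $h$ and the last $h$ digits contain $0^r$. The $i$-th window is then $v_iu_iv_i'$, where $v_i$ is its shortest prefix ending in $0^r$ and $v_i'$ is its shortest suffix beginning with $0^r$. Call $\bfv=(v_i,v_i')_i$ the \emph{frame} of the word. The words with a given frame are obtained by choosing the $u_i$ freely. They have uniform measure $\pi_{\bfv}=\prod_iq^{-|v_i|-|v_i'|}$, and $\sum_{\bfv}\pi_{\bfv}\le1$. On these words, quasiadditivity gives $g=\gamma_{\bfv}\prod_ig(u_i)$ for a constant $\gamma_{\bfv}$ of modulus $1$.

For $\phi\in\{\Gamma,1+E,1\}$, let $G^\phi_{\bfv}$ be equal to $\pi_{\bfv}^{-1}\prod_i\phi(u_i)$ on the words with frame $\bfv$, and to $0$ elsewhere. This is a product over the windows. Its $i$-th factor has $L^1$-norm $\|\phi\|_1$, its norm $\|\cdot\|_*$ is at most $q^{2h}\|\phi\|_*$, and its Fourier transform has modulus $|\hat\phi(q^{|v_i'|}\beta)|$. So (A1) follows from \eqref{eq:bonf} and (A2) from \eqref{eq:norms}. Condition (A3) follows from \eqref{eq:pair}, since $\phi$ is within $1/k$ of $g$ or of $1$ in $L^1$ and $h\le m/4$. Thus Lemma~\ref{lem:product} applies to every $G^\phi_{\bfv}$.

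\emph{Conclusion.} Set
\[\tilde g=\sum_{\bfv}\pi_{\bfv}\gamma_{\bfv}G^\Gamma_{\bfv},\qquad \mathcal E=1+\sum_{\bfv}\pi_{\bfv}\big(G^{1+E}_{\bfv}-2G^1_{\bfv}\big).\]
On separated words $\mathcal E=\prod_i(1+E(u_i))-1$. On all other words $\mathcal E=1$ and $\tilde g=0$. By \eqref{eq:bonf}, $|g-\tilde g|\le\mathcal E$ everywhere. By Lemma~\ref{lem:product}, the expectations of $\tilde g$ under $Y$ and $Z$ differ by $O(kq^{-\eta m})$, and so do those of $\mathcal E$.

A uniform word fails to be separated with probability $O(k\lambda^{-3h})$. Given its frame, the $u_i$ are independent and uniform. Expanding the product and using \eqref{eq:err}, we obtain $\|\mathcal E\|_s\ll k\lambda^{-\kappa m/(2s)}$. By H\"older's inequality and Lemma~\ref{lem:outer}, the same bound holds for $\E\mathcal E(Z)$. Consequently,
\[\E\mathcal E(Y)+|\E g(Y)-\E g(Z)|\ll kq^{-\eta m}+k\lambda^{-\kappa m/(2s)}.\]
For large $C$, this is $O(e^{-cm})$ with $c$ independent of $C$, which proves (b). For (a), take $f=0$. A block of a separated word cannot contain a whole window, so its length is at most $4m$, and $Y$ is separated except with probability at most $\E\mathcal E(Y)$.
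\end{proof}

\subsection{A comparison theorem}

The factor $1/|t|$ in \eqref{eq:ess2} is an obstacle when $f$ may be arbitrarily large. We remove it by passing to integer weights of controlled size, a familiar device for threshold functions (compare \cite{FT}).

\begin{prop}\label{prop:YZ}
For every sufficiently large $C$ and all $f$, we have $\Delta(f(Y),f(Z))\ll k^{-1/2}$. If $f$ vanishes on all blocks of length at most $1/\delta$, the bound improves to $O(1/k)$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:cf}(a) with a large constant $C_1$ in place of $C$, and put $l_0=4\lceil C_1\log k\rceil$. Then $Y$ has a block longer than $l_0$ with probability $O(1/k)$. Next take $C$ so large that $\kappa m\ge l_0$ and $e^{-cm}q^{l_0}\le k^{-2}$. By Lemma~\ref{lem:outer} and H\"older's inequality, $Z$ has a block longer than $l_0$ with probability $O((k\lambda^{-3l_0})^{1/(d+1)})$. This is also $O(1/k)$ if $C_1$ is large. So we may assume that $f(b)=0$ for $\ell(b)>l_0$.

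Let $J\le q^{l_0}$ be the number of remaining blocks, and let $\boldsymbol f\in\mathbb R^J$ be the vector of their values. For each $\boldsymbol a\in\{-k,\dots,k\}^J$, impose on $\boldsymbol y\in\mathbb R^J$ the condition $\boldsymbol a\cdot\boldsymbol y\ge1$, $\boldsymbol a\cdot\boldsymbol y=0$ or $\boldsymbol a\cdot\boldsymbol y\le-1$, according to the sign of $\boldsymbol a\cdot\boldsymbol f$. The resulting polyhedron contains a multiple of $\boldsymbol f$ and contains no line, so it has a vertex. By Cramer's rule, a positive multiple of this vertex has integer entries of modulus at most $(Jk)^J$.

Replace $\boldsymbol f$ by this integer vector. This preserves the zero entries and the sign of $f(n)-f(n')$ for all $n,n'<q^k$. In particular, it preserves $\Delta(f(Y),f(Z))$. So we may assume that $f$ is integer-valued and that $|f(n)|\le k(Jk)^J$ for $n<q^k$.

Let $T$ be the maximum of $|f(b)|$ over the blocks with $\ell(b)\le1/\delta$. Put $\tau=\delta/T$ if $T>0$, and $\tau=\pi$ if $T=0$. For $|t|\le\tau$, Proposition~\ref{prop:cf}(b) and the trivial estimate give
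\[\E e^{\I tf(Y)}-\E e^{\I tf(Z)}\ll\min\big(e^{-cm},\,|t|k(Jk)^J\big).\]
Therefore
\begin{equation}\label{eq:int}
\int_{|t|\le\tau}|\E e^{\I tf(Y)}-\E e^{\I tf(Z)}|\,\frac{dt}{|t|}\ll e^{-cm}\big(m+J\log(Jk)\big)\ll\frac1k.
\end{equation}
If $T>0$, then $\overline F(T)\ge q^{-1/\delta-r}$. By \eqref{eq:peel}, Lemma~\ref{lem:conc} and subadditivity, $Q(f(Z);T/\delta)\ll k^{-1/2}$, and \eqref{eq:ess2} finishes the proof. If $T=0$, note that the differences of the two distribution functions at the integers are the Fourier coefficients of $(\E e^{\I tf(Y)}-\E e^{\I tf(Z)})/(1-e^{\I t})$. They are $O(1/k)$ by \eqref{eq:int}.
\end{proof}

\begin{theorem}\label{thm:main}
For every $q$-quasiadditive function $f$ with parameter $r$ and every $\eps>0$,
\[\Delta\big(f(Y),f(N_k)\big)\ll\begin{cases}k^{-1/2}&\text{if }d=1,\\ k^{-1/d+\eps}&\text{if }d\ge2,\end{cases}\]
where the implied constant depends only on $q$, $r$, $P$ and $\eps$. If $\E|X|^s<\infty$ for some $s>d$, then $\Delta(f(Y),f(N_k))\ll_fk^{-1/2}$.
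\end{theorem}

\begin{proof}
Fix $s>d$. Let $g$ be the indicator of $f(N_k)\le y$, and put $g_j=\E(g\mid\F_j)$. The difference $w_j-w_{j-1}$ is $\F_j$-measurable and has mean zero. By H\"older's inequality and Lemmas~\ref{lem:infl} and~\ref{lem:outer},
\begin{align*}
\Prob(f(Z)\le y)-\Prob(f(N_k)\le y)&=\sum_{j=1}^m\E\big((g_j-\E g)(w_j-w_{j-1})\big)\\
&\ll\sum_{j=1}^m(j\Omega_s+k^{-1})(\rho^j+k^{-1})\ll\Omega_s+k^{-1}.
\end{align*}
Together with Proposition~\ref{prop:YZ}, this gives $\Delta(f(Y),f(N_k))\ll k^{-1/2}+\Omega_s$. Now apply Corollary~\ref{cor:omega}. For the uniform bounds, take $s=3/2$ if $d=1$ and $s$ close to $d$ if $d\ge2$.
\end{proof}

\section{Limit theorems for $q$-quasiadditive functions}\label{sec:limit}

From now on, implied constants may depend on $f$, except where we state otherwise. If $\E X^2<\infty$, we set
\[\mu=q^{-r}\,\E X,\qquad\sigma^2=q^{-r}\,\E(X-\mu L)^2.\]
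If $\sigma=0$, the cycle $0$ forces $\mu=0$, and then $X=0$. Thus $\sigma>0$ unless $f\equiv0$. We write $\Phi$ for the standard normal distribution function.

\begin{lemma}\label{lem:uniform}
Let $f\not\equiv0$.
\begin{itemize}
\item[(a)] If $\E X^2<\infty$, then the distribution function of $(f(N_k)-\mu k)/(\sigma\sqrt k)$ tends to $\Phi$. If $\E|X|^3<\infty$, the error is uniformly $O(k^{-1/2})$.
\item[(b)] If $\E X^2=\infty$, then $\Delta(f(N_k),S_n)\to0$, where $n=\lfloor k/q^r\rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $V=X-\mu L$ and $z=\exp(-\I\mu t+\sigma^2t^2/2)$. Since $\E V=0$ and $\E V^2=\sigma^2\,\E L$, we have, as $t\to0$,
\[\chi(z,t)=\E e^{\I tV}+\tfrac12\sigma^2t^2\,\E(Le^{\I tV})+O(t^4)=1+o(t^2).\]
Near $(1,0)$, the derivative $\partial\chi/\partial z$ is close to $q^r$, so $\zeta=z(1+o(t^2))$. As $\psi(t)\ll t^2$, formula \eqref{eq:pole} gives
\[\E e^{\I t(f(N_k)-\mu k)}=(1+O(|t|))\exp\big(-\tfrac12k\sigma^2t^2+k\,o(t^2)\big)+O(|t|R^{-k}).\]
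This proves convergence. If the third moment is finite, each $o(t^2)$ becomes $O(|t|^3)$. For $|t|$ below a small constant, the last expression then differs from $e^{-k\sigma^2t^2/2}$ by
\[O\big((|t|+k|t|^3)e^{-k\sigma^2t^2/4}+|t|R^{-k}\big),\]
and \eqref{eq:ess2} yields the error bound.

(b) View $N_k$ as the beginning of an infinite sequence of cycles with values $X_1,X_2,\dots$. Then $f(N_k)=S_J+f(u)$, where $J$ is the number of complete cycles and the remainder $u$ avoids $0^r$. The length of $u$ is tight, hence so is $f(u)$. By Chebyshev's inequality, $(J-n)/\sqrt k$ is tight as well.

Given $\eps>0$, choose $A$ such that $|f(u)|\le A$ and $|J-n|\le A\sqrt k$ with probability at least $1-\eps$. Put $n'=n-\lceil A\sqrt k\rceil$. On this event, both $f(N_k)$ and $S_n$ are within
\[A+\sum_{n'<i\le n+A\sqrt k}|X_i|\]
of $S_{n'}$, and this quantity is independent of $S_{n'}$. Write $Q'(T)=Q(S_{n'};T)$. By subadditivity,
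\[\Delta(f(N_k),S_n)\le\eps+2Q'(A)+O(A\sqrt k)\,\E Q'(|X|).\]
By Lemma~\ref{lem:conc}, $\sqrt k\,Q'(|X|)$ tends to $0$ pointwise and is $O(\overline F(|X|)^{-1/2})$. This majorant is integrable by \eqref{eq:quantile}. So the right side tends to $\eps$ by dominated convergence.
\end{proof}

\subsection{When does a central limit theorem hold?}

Recall that $X$ is in the \emph{domain of attraction} of a nondegenerate law if the sums $S_n$ converge to that law after an affine normalisation. Only stable laws arise in this way. A nondegenerate $X$ is attracted to the normal law if and only if $T\mapsto\E(X^2;|X|\le T)$ is slowly varying, see \cite[Section~XVII.5]{Fel}.

\begin{theorem}\label{thm:limit}
Let $f\not\equiv0$ be $q$-quasiadditive. A nondegenerate law is the weak limit of $(f(Y)-A_x)/B_x$, for suitable $A_x$ and $B_x>0$, if and only if $X$ is in its domain of attraction. In particular:
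\begin{itemize}
\item[(a)] A central limit theorem holds with some normalisation if and only if
\[T\mapsto\sum_{b\in\B,\ |f(b)|\le T}q^{-\ell(b)}f(b)^2\]
is slowly varying.
\item[(b)] It holds with $B_x=O(\sqrt{\log x})$ if and only if $\sum_{b\in\B}q^{-\ell(b)}f(b)^2<\infty$. One can then take $A_x=\mu d\log_qx$ and $B_x=\sigma\sqrt{d\log_qx}$.
\end{itemize}
\end{theorem}

\begin{proof}
The distance $\Delta$ is invariant under a common affine normalisation, so by Theorem~\ref{thm:main} we may replace $f(Y)$ by $f(N_k)$. If $\E X^2<\infty$, then $X$ is attracted to the normal law, and Lemma~\ref{lem:uniform}(a) gives the stated normalisation. By the convergence of types theorem, there are no nondegenerate limits other than normal ones.

If $\E X^2=\infty$, Lemma~\ref{lem:uniform}(b) allows us to replace $f(N_k)$ by $S_n$. As $x$ grows, $k$ and $n=\lfloor k/q^r\rfloor$ run through all large integers. So the limit laws are those of the normalised sums $S_n$. Moreover, for fixed $A$, Lemma~\ref{lem:conc} gives
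\[Q(S_n;A\sqrt n)\le(1+A\sqrt n)\,Q(S_n;1)\to0.\]
This rules out $B_x=O(\sqrt{\log x})$.
\end{proof}

\subsection{How fast is the convergence?}

\begin{theorem}\label{thm:be}
Let $f\not\equiv0$ be $q$-quasiadditive, and suppose that $\sum_{b\in\B}q^{-\ell(b)}|f(b)|^s<\infty$ for some $s$ with $s\ge3$ and $s>d$. Then
\begin{equation}\label{eq:be}
\sup_y\bigg|\Prob\bigg(\frac{f(Y)-\mu d\log_qx}{\sigma\sqrt{d\log_qx}}\le y\bigg)-\Phi(y)\bigg|\ll\frac1{\sqrt{\log x}}.
\end{equation}
\end{theorem}

\begin{proof}
Combine the last statement of Theorem~\ref{thm:main} with Lemma~\ref{lem:uniform}(a). Replacing $k$ by $d\log_qx=k+O(1)$ costs $O(k^{-1/2})$.
\end{proof}

The central limit theorem of \cite{KW} corresponds to integer arguments, $P(n)=n-1$ and $f(n)=O(\log n)$.

The order in \eqref{eq:be} is optimal for every integer-valued $f$. Indeed, the distribution function of $f(Y)$ is constant between consecutive integers, while near the mean its Gaussian approximation increases by $\gg k^{-1/2}$ there. The bound for $d=1$ in Theorem~\ref{thm:main} is optimal too. For $P(n)=n-1$ and $x=q^{k-1}+1$, the law of $Y$ is within $O(q^{-k})$ of that of $N_{k-1}$, and
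\[\Delta(s_q(N_{k-1}),s_q(N_k))\ge\tfrac12\max_y\Prob(s_q(N_{k-1})=y)\gg k^{-1/2}.\]
We now show that the dependence on the degree is also necessary.

\begin{prop}\label{prop:sharp}
Let $d\ge2$ and $P(n)=n^d-1$, with integer arguments.
\begin{itemize}
\item[(a)] For every large $x$, there is a $q$-quasiadditive $f$ with parameter $r$ and $\Delta(f(Y),f(N_k))\gg k^{-1/d}$, where the constant depends only on $q$, $r$ and $d$.
\item[(b)] If $3\le s<d$, there is a $q$-quasiadditive $f$ with $\E|X|^s<\infty$ for which \eqref{eq:be} fails.
\end{itemize}
\end{prop}

\begin{proof}
Take $C$ large enough for Proposition~\ref{prop:YZ}, and so large that $dj\le m$ for the values of $j$ below. If $q^j\mid n$, then the last $dj$ digits of $P(n)$ are equal to $q-1$. So the event $\mathcal A_j$ that $Z$ ends in $dj$ such digits has probability at least $q^{-j}/2$. It is independent of the inner $k-2m$ digits of $Z$.

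(a) Let $j$ be minimal with $q^{dj}\ge2k$. For $b\in\B$, put $f(b)=1$ if $b$ contains $dj$ consecutive digits $q-1$, and $f(b)=0$ otherwise. Let $\pi_0\le1/2$ be the probability that this pattern occurs within $k-2m$ uniform digits. Then
\[\Prob(f(N_k)>0)\le\pi_0+2mq^{-dj},\qquad\Prob(f(Z)>0)\ge\pi_0+(1-\pi_0)q^{-j}/2.\]
Hence $\Delta(f(Z),f(N_k))\ge q^{-j}/4-m/k\gg k^{-1/d}$. Since $f$ vanishes on short blocks, $\Delta(f(Y),f(Z))\ll1/k$ by Proposition~\ref{prop:YZ}.

(b) Fix $s_1\in(s,d)$. Put $f(b)=q^{i/s_1}$ if the block $b$ ends in exactly $i\ge0$ digits $q-1$. These blocks satisfy $\sum q^{-\ell(b)}\ll q^{-i}$, so $\E|X|^s<\infty$. Let $j$ be minimal with $q^{dj/s_1}\ge2\sqrt k\log k$.

Condition on $\mathcal A_j$ and apply \eqref{eq:peel} to the inner digits of $Z$. With probability $1-o(1)$, the word $u$ has length $k-O(\log k)$, and $f(Z)\ge q^{dj/s_1}+f(u)$ because $f\ge0$. By Lemma~\ref{lem:uniform}(a), $f(u)\ge\mu k-\sqrt k\log k$ with probability $1-o(1)$. Thus
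\[\Prob\big(f(Z)\ge\mu k+\sqrt k\log k\big)\gg q^{-j}\gg(\sqrt k\log k)^{-s_1/d}.\]
This is of larger order than $k^{-1/2}$, so it also holds for $Y$ by Proposition~\ref{prop:YZ}. The corresponding Gaussian tail is $O(1/k)$.
\end{proof}

\begin{remark}
We have not decided whether the $\eps$ in Theorem~\ref{thm:main} can be removed, or whether $s=d$ suffices in Theorem~\ref{thm:be} when $d\ge3$. Our method does not give a local limit theorem, since Proposition~\ref{prop:cf} only applies when $tf$ is small on short blocks.
\end{remark}

We close with the functions of Section~\ref{sec:ex}.

\begin{example}
For the sum of digits, $\mu=(q-1)/2$ and $\sigma^2=(q^2-1)/12$, and \eqref{eq:be} holds for $s_q(P(n))$ and $s_q(P(p))$ in every base and every degree. In particular, there is a constant $A=A(q,P)$ with the following property: every interval of length $A$ within distance $\sqrt k$ of $\mu k$ contains $s_q(P(p))$ for $\gg x(\log x)^{-3/2}$ primes $p\le x$. The bound \eqref{eq:be} also holds for the Hamming weight of the nonadjacent form, with the constants $\mu=1/3$ and $\sigma^2=2/27$ known from the case of all integers, and for the logarithm of the number of optimal representations.
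\end{example}

\begin{example}
Let $f(n)$ be the sum of $c_i$ over the lengths $i$ of the runs of ones in the binary expansion of $n$. If $c_i=\log i!$, all moments of $X$ are finite, so \eqref{eq:be} holds for every $P$.

If $c_i=2^{i/2}$, then $\E(X^2;|X|\le T)\sim\log_2T$. There is no central limit theorem on the scale $\sqrt{\log x}$. However, the normalisation of $S_{\lfloor k/2\rfloor}$ shows that
\[\frac{f(Y)-\frac14(1+\sqrt2)k}{\frac12\sqrt{k\log_2k}}\]
converges weakly to the standard normal law.

If $c_i=2^i$, then $X$ is a variant of the St.~Petersburg distribution and lies in no domain of attraction. In this case $f(Y)$ has no nondegenerate limit law under any affine normalisation.
\end{example}

\begin{thebibliography}{99}

\bibitem{BK1}
N.~L. Bassily and I.~K\'atai, \emph{Distribution of the values of $q$-additive functions on polynomial sequences}, Acta Math. Hungar. \textbf{68} (1995), 353--361.

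\bibitem{BK2}
N.~L. Bassily and I.~K\'atai, \emph{Distribution of consecutive digits in the $q$-ary expansions of some subsequences of integers}, J. Math. Sci. \textbf{78} (1996), 11--17.

\bibitem{Bol}
E.~Bolthausen, \emph{The Berry--Esseen theorem for functionals of discrete Markov chains}, Z. Wahrsch. Verw. Gebiete \textbf{54} (1980), 59--73.

\bibitem{Bou}
J.~Bourgain, \emph{Prescribing the binary digits of primes, II}, Israel J. Math. \textbf{206} (2015), 165--182.

\bibitem{CHZ}
L.~H.~Y. Chen, H.-K. Hwang, and V.~Zacharovas, \emph{Distribution of the sum-of-digits function of random integers: a survey}, Probab. Surv. \textbf{11} (2014), 177--236.

\bibitem{Chung}
K.~L. Chung, \emph{Markov chains with stationary transition probabilities}, 2nd ed., Springer, 1967.

\bibitem{CLR}
E.~Croot, N.~Lyall, and A.~Rice, \emph{Polynomials and primes in generalized arithmetic progressions}, Int. Math. Res. Not. (2015); revised version, arXiv:1310.5275.

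\bibitem{Dav}
H.~Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem{DGJSV}
I.~Diakonikolas, P.~Gopalan, R.~Jaiswal, R.~A. Servedio, and E.~Viola, \emph{Bounded independence fools halfspaces}, SIAM J. Comput. \textbf{39} (2010), 3441--3462.

\bibitem{DK}
M.~Drmota and C.~Krattenthaler, \emph{A joint central limit theorem for the sum-of-digits function, and asymptotic divisibility of Catalan-like sequences}, arXiv:1803.02178.

\bibitem{DMR}
M.~Drmota, C.~Mauduit, and J.~Rivat, \emph{Primes with an average sum of digits}, Compos. Math. \textbf{145} (2009), 271--292.

\bibitem{Ell}
P.~D.~T.~A. Elliott, \emph{Probabilistic number theory I}, Springer, 1979.

\bibitem{Fel}
W.~Feller, \emph{An introduction to probability theory and its applications}, vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FH}
K.~Ford and H.~Halberstam, \emph{The Brun--Hooley sieve}, J. Number Theory \textbf{81} (2000), 335--350.

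\bibitem{FT}
A.~Frank and \'E.~Tardos, \emph{An application of simultaneous diophantine approximation in combinatorial optimization}, Combinatorica \textbf{7} (1987), 49--65.

\bibitem{GKM}
P.~Gopalan, D.~M. Kane, and R.~Meka, \emph{Pseudorandomness via the discrete Fourier transform}, SIAM J. Comput. \textbf{47} (2018), 2451--2487.

\bibitem{Kon}
J.~Konieczny, \emph{M\"obius orthogonality for $q$-semimultiplicative sequences}, arXiv:1808.06196.

\bibitem{KW}
S.~Kropf and S.~Wagner, \emph{On $q$-quasiadditive and $q$-quasimultiplicative functions}, Electron. J. Combin. \textbf{24} (2017), no.~1, Paper 1.60; arXiv:1608.03700.

\bibitem{LP}
H.~Li and H.~Pan, \emph{Difference sets and polynomials of prime variables}, Acta Arith. \textbf{138} (2009), 25--52.

\bibitem{May}
J.~Maynard, \emph{Primes and polynomials with restricted digits}, Int. Math. Res. Not. (2022); arXiv:1510.07711.

\bibitem{Pet}
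V.~V. Petrov, \emph{Limit theorems of probability theory}, Oxford University Press, 1995.

\bibitem{Rice}
A.~Rice, \emph{S\'ark\"ozy's theorem for $\mathcal P$-intersective polynomials}, Acta Arith. \textbf{157} (2013), 69--89; arXiv:1111.6559.

\end{thebibliography}

\end{document}
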